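\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\Err}{\mathit{Err}}

\title{Pseudo-Transitive Modal Logics Are Hyper-Ackermann-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-transitive modal logic extends the basic logic $\K$ by an axiom $\Box^m p\to\Box^n p$ with $m<n$. The axiom says that every walk of length $n$ can be replaced by one of length $m$. The case $m=1$, $n=2$ is the \textsc{PSpace}-complete logic $\mathbf{K4}$. For $m\ge2$, decidability was open for decades. It was recently proved by means of Kruskal's tree theorem, which left the complexity open.

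In this paper, we show that for all $2\le m<n$ this logic is hard for the Hyper-Ackermann class $\FF_{\omega^\omega}$. In particular, $\K+(\Box^2p\to\Box^3p)$ has no primitive recursive, and even no multiply recursive, decision procedure. For all other $m$ and $n$ the logic is primitive recursive, so this determines exactly which of these logics are. We also prove an upper bound of $\FF_{\varphi_\omega(0)}$, which does not match the lower bound.

As applications, we obtain the same lower bound for the logics of $m$-transitive frames with $m\ge 2$, and for monadic Datalog under one fixed tuple-generating dependency. We also show that the size of smallest models has no multiply recursive bound.
\end{abstract}

\section{Introduction}

Many decision procedures in logic and verification terminate because of a well-quasi-order. Such an argument gives no useful bound on the running time, so it raises the question of whether the problem is really hard or the proof is merely wasteful. The fast-growing complexity classes~\cite{Schmitz} give a scale on which this question can be answered. It has been answered, for instance, for reset Petri nets~\cite{Schnoebelen}, lossy channel systems~\cite{CS,SS} and nested reset counter systems~\cite{BS}. A lower bound on this scale also tells us which proof methods cannot work. In modal logic, it rules out every filtration or tableau construction of elementary size.

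This paper studies the question for one of the simplest families of modal logics. Let $\K_{m,n}$ be the extension of $\K$ by the axiom $\Box^mp\to\Box^np$. Whether all these logics have the finite model property and are decidable is a question that goes back to Segerberg (see~\cite{CZ,Jiewertz}). The cases $2\le m<n$, beginning with $\K_{2,3}$, were solved only in 2026. Jiewertz~\cite{Jiewertz} proved the finite model property, and a decision procedure based on proof search is given in~\cite{ProofSearch}. Both proofs use Kruskal's tree theorem, and~\cite{ProofSearch} leaves the complexity of the decision problem for future work.

Since these logics look so much like $\mathbf{K4}$, one might expect that Kruskal's theorem can be replaced by an elementary argument. Our main result is that no such algorithm exists: for all $2\le m<n$, satisfiability in $\K_{m,n}$ is $\FF_{\omega^\omega}$-hard. The remaining logics $\K_{m,n}$ are easily seen to be primitive recursive. Hence $\K_{m,n}$ is primitive recursive if and only if $m\le1$ or $m\ge n$.

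We complement this with an upper bound of $\FF_{\varphi_\omega(0)}$, where $\varphi_\omega(0)$ is an ordinal of the Veblen hierarchy. We have not been able to close the gap between the two bounds, so we do not claim a completeness result. The lower bound holds for whole intervals of logics, and we use this to derive hardness results for $m$-transitive logics and for a problem from database theory.

\paragraph{Related work.}
The closest works are~\cite{Jiewertz,ProofSearch}. To the best of our knowledge, no explicit upper bound was known for $2\le m<n$, and the best lower bound was \textsc{PSpace}-hardness, which Ladner proved for all logics between $\K$ and $\mathbf{S4}$~\cite{Ladner}. The finite model property in the remaining cases is known from work of Gabbay~\cite{Gabbay} and Knudstorp; see~\cite{Jiewertz} for the history.

Lossy channel systems have been used before to prove non-primitive recursive lower bounds in modal logic, notably for products with expanding domains~\cite{GKWZ}. Those logics have one modality for time and another for the channel. Here a single relation must serve as both. Our intermediate model of insertion systems resembles leftist grammars, another formalism with insertions and deletions that is known to be non-primitive recursive~\cite{Jurdzinski}.

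Our upper bound rests on the homomorphism order on labelled trees. The maximal order types of such orders are studied in~\cite{MM,CP,Smirnov}, and the appearance of Veblen functions in this context goes back to Marcone and Montalb\'an~\cite{MM}. We need bounds on the lengths of controlled sequences, so we give a direct proof.

\paragraph{Our techniques.}
Our copy gadget resembles one used by Balasubramanian and Schmidt for nested reset counter systems~\cite{BS}. Their lower bound updates a structure by copying it piece by piece and then using a reset to discard whatever has not been copied. Such a gadget has one perfect run, and all its other runs can only lose information. In our setting, a shortcut behaves like a reset: it removes a section of a walk and puts new points in its place. A modal formula can prescribe the label of one of these points in terms of the two ends of the shortcut. We show that this one operation suffices to build a lossy copy gadget for words, and hence to simulate a lossy channel.

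There are two obstacles. First, nothing is ever erased from a Kripke model, so old control states and letters that have already been read remain available. We neutralize them using four phases and an alternating bit. Second, a formula cannot tell a shortcut from any other short walk. We therefore colour the points so that the colours of the two ends of a short walk reveal how it was formed.

For the upper bound, the method of~\cite{BS} regards unordered trees of bounded height as nested multisets. Building on~\cite{SS}, it assigns ordinals to the residuals of a bad sequence by means of natural sums. We adapt this to trees of unbounded height, with Veblen functions in place of exponentiation.

The paper is organized as follows. Section~\ref{sec:prelims} defines the logics and states the main result. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Section~\ref{sec:apps} contains the applications, and Section~\ref{sec:conclusion} concludes. Two routine proofs are given in the appendix.

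\section{Preliminaries}\label{sec:prelims}

We first define the logics, then the complexity classes, and then state our result.

\subsection{Pseudo-Transitive Modal Logics}

Formulas are built from propositional variables using $\neg$, $\wedge$ and $\Diamond$. We write $\Box$ for $\neg\Diamond\neg$, and $\Box^{<k}\psi$ for $\bigwedge_{0\le j<k}\Box^j\psi$. A \emph{frame} is a set $W$ of points with a binary relation $R$. A \emph{model} is a frame together with a valuation of the variables. The formula $\Diamond\psi$ holds at $x$ if $\psi$ holds at some $y$ with $xRy$. A \emph{walk} of length $j$ is a sequence $x_0Rx_1R\cdots Rx_j$, in which points may repeat. The relation $R^j$ consists of the pairs of ends of such walks.

For $m,n\ge0$, let $\K_{m,n}$ be the least normal modal logic containing $\Box^mp\to\Box^np$. By Sahlqvist's theorem (see~\cite{CZ}), its theorems are exactly the formulas valid on all frames with $R^n\subseteq R^m$. For fixed $m$ and $n$, we consider the following problem.

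\begin{center}
\fbox{\parbox{0.88\linewidth}{
\centerline{\textbf{Satisfiability Problem for $\K_{m,n}$}}\smallskip
Given: A formula $\psi$\\
Decide: Whether $\psi$ holds at some point of some model with $R^n\subseteq R^m$}}
\end{center}

\begin{example}\label{ex:basic}
For every $\psi$, the logic $\K_{2,3}$ contains the formula
\[
\Box(\Diamond b\to c)\wedge\Diamond^3(b\wedge\psi)\ \to\ \Diamond\bigl(c\wedge\Diamond(b\wedge\psi)\bigr).
\]
Indeed, the walk of length 3 has a shortcut of length 2, and the first conjunct makes $c$ true at the middle point of the shortcut.
\end{example}

\subsection{Fast-Growing Complexity Classes}

\paragraph{Ordinals.}
The Veblen functions are defined by $\varphi_0(\alpha)=\omega^\alpha$ and by letting $\varphi_{i+1}$ enumerate the fixed points of $\varphi_i$. Thus $\varphi_1(0)=\epsilon_0$. We put $\Lambda=\varphi_\omega(0)=\sup_i\varphi_i(0)$. Every value of $\varphi_i$ is a power of $\omega$. The ordinals below it are closed under the natural sum $\oplus$ and under $\varphi_j$ for $j<i$.

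Each $\alpha<\Lambda$ has a unique normal form $\varphi_{i_1}(\alpha_1)+\dots+\varphi_{i_r}(\alpha_r)$, with non-increasing summands and $\alpha_j<\varphi_{i_j}(\alpha_j)$. Its \emph{norm} is $\|\alpha\|=\sum_j(1+\|\alpha_j\|)$. We use the following fundamental sequences for limit ordinals in normal form, where $\sigma$ is the last summand and $\mu$ is a limit:
\begin{align*}
(\gamma+\sigma)[x]&=\gamma+\sigma[x], &
\varphi_0(\alpha+1)[x]&=\varphi_0(\alpha)\cdot(x+1),\\
\varphi_i(\mu)[x]&=\varphi_i(\mu[x]), &
\varphi_{i+1}(0)[x]&=\varphi_i^{x+1}(0),\\
\Lambda[x]&=\varphi_x(0), &
\varphi_{i+1}(\alpha+1)[x]&=\varphi_i^{x+1}(\varphi_{i+1}(\alpha)+1).
\end{align*}

\paragraph{Complexity classes.}
The fast-growing functions are given by
\[
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\lambda[x]}(x).
\]
They satisfy $F_\alpha(x)>x$. The function $F_3(x)$ exceeds a tower of $x$ twos, so it eventually dominates every elementary function.

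Let $\mathscr F_{<\alpha}$ be the class of functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. The class $\FF_\alpha$ consists of the problems decidable in time $F_\alpha(f(\cdot))$ for some $f\in\mathscr F_{<\alpha}$. Hardness refers to reductions in $\mathscr F_{<\alpha}$. These are the definitions of Schmitz~\cite{Schmitz}, continued up to $\Lambda$. The functions in $\mathscr F_{<\omega}$ are the primitive recursive ones, and those in $\mathscr F_{<\omega^\omega}$ are the multiply recursive ones. No $\FF_{\omega^\omega}$-hard problem is multiply recursive~\cite{Schmitz}. Each $\FF_\alpha$ is closed under complement, so our bounds apply to satisfiability and validity alike.

We can now state our main result.

\begin{theorem}\label{thm:main}
If $2\le m<n$, then the satisfiability problem for $\K_{m,n}$ is $\FF_{\omega^\omega}$-hard and belongs to $\FF_{\varphi_\omega(0)}$. For all other $m,n\ge0$, it is primitive recursive.
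\end{theorem}

The last sentence follows from standard model constructions, which we give in Appendix~\ref{app:easy}.

\section{Lower Bound for Satisfiability}\label{sec:lower}

We prove the lower bound by way of a simple rewriting model that captures what Example~\ref{ex:basic} can do.

\begin{definition}[Insertion systems]
An \emph{insertion system} consists of a finite alphabet $\Sigma$ with two distinguished letters $\lm$ and $\rmk$, a set $\Err\subseteq\Sigma$ of error letters, and a set $\Delta$ of rules $(a,c,b)\in\Sigma^3$ with $a\ne b$. A step either replaces a factor $ab$ of a word by $acb$, where $(a,c,b)\in\Delta$, or deletes a letter other than the first. We write $\Rightarrow$ for a sequence of zero or more steps. A word is \emph{safe} if no word containing an error letter can be derived from it. The system is safe if the word $\lm\rmk$ is.
\end{definition}

For $m\ge2$ and $d\ge1$, call a frame an \emph{$(m,d)$-frame} if, for all $j\ge0$, the ends of every walk of length $m+jd$ are joined by a walk of length at most $m$. The lower bound rests on the following two theorems.

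\begin{theorem}\label{thm:insertion}
Deciding whether an insertion system is safe is $\FF_{\omega^\omega}$-hard.
\end{theorem}

\begin{theorem}\label{thm:formula}
Fix $m\ge2$ and $d\ge1$. Given an insertion system, we can compute in elementary time a formula $\Phi$ with the following properties.
\begin{enumerate}
\item If the system is not safe, then $\Phi$ is not satisfiable on any $(m,d)$-frame.
\item If the system is safe, then $\Phi$ is satisfiable on a frame with $R^{m+1}\subseteq R^m$.
\end{enumerate}
\end{theorem}

Let $2\le m<n$ and $d=n-m$. Every frame with $R^n\subseteq R^m$ is an $(m,d)$-frame, and $R^{m+1}\subseteq R^m$ implies $R^n\subseteq R^m$. So $\Phi$ is satisfiable in $\K_{m,n}$ if and only if the system is safe. This gives the lower bound of Theorem~\ref{thm:main}.

\paragraph{Proof structure.}
Subsection~\ref{sub:channel} proves Theorem~\ref{thm:insertion} by constructing a lossy copy gadget. Subsection~\ref{sub:formula} defines $\Phi$. Its two properties are proved in Subsections~\ref{sub:unsafe} and~\ref{sub:safe}.

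\subsection{Simulating Lossy Channels by Insertions}\label{sub:channel}

A \emph{lossy channel system} is a finite automaton with a queue of symbols from a finite alphabet $\Gamma$. A transition appends a given symbol to the tail or removes a given symbol from the head. In addition, any symbol in the queue may disappear at any time. Deciding whether a given state is reachable from the initial state with an empty queue is $\FF_{\omega^\omega}$-hard~\cite{CS,Schmitz}.

\paragraph{Sweeping machines.}
We first replace the queue by two stacks. A \emph{sweeping machine} has configurations $(q,u,w)$, where $q$ belongs to a finite set of states. The \emph{source} $u$ and the \emph{target} $w$ are stacks over $\Gamma$, written with the top first. A transition from $q$ to $q'$ carries one of three operations:
\begin{align*}
?a&:\ (q,au,w)\to(q',u,w) && (a\in\Gamma),\\
!b&:\ (q,u,w)\to(q',u,bw) && (b\in\Gamma\cup\{\varepsilon\}),\\
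\mathit{turn}&:\ (q,u,w)\to(q',w,\varepsilon).
\end{align*}
So a turn resets the source and exchanges the roles of the stacks. We require every state to have a loop $?a$ for each $a\in\Gamma$. Hence, if $(q,u,w)$ is reachable, so is $(q,u',w)$ for every suffix $u'$ of $u$.

We represent a channel system in state $q$ with queue $u$ by $(q,u,\varepsilon)$. Removing $a$ is simulated by $?a$. To append $a$, the machine passes through fresh states in which it moves any number of symbols from the source to the target, performs $!a$, turns, again moves any number of symbols, and turns once more. The perfect run of this gadget changes the source from $u$ to $ua$. Every other run changes it to a subword of $ua$. Losses in the queue can be postponed until the lost symbols reach the head, where the loops remove them. So the same states of the channel system are reachable in both models.

We make two harmless adjustments. We add a new initial state $q_0$ whose only transition, apart from its loops, is a turn to the old initial state. We also count the turns modulo 4 in the state. Thus every state $q$ has a \emph{phase} $\ph(q)\in\Z_4$, with $\ph(q_0)=0$. Turns increase the phase by one, and the other transitions preserve it. The copies of the state to be reached are called \emph{final}.

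\paragraph{The insertion system.}
The natural idea is to write the two stacks in one word with their tops meeting in the middle, and to store the current state in the letter inserted last. This fails in two ways, because deletions cannot be enforced. A symbol that has been read may stay in place and be read again. Also, a state stored in the source may act again. We prevent the first with an alternating bit and the second with the phases.

Apart from $\lm$ and $\rmk$, the letters are the tuples $(q,b,i,j)$. Here $q$ is a state, $b\in\Gamma\cup\{\varepsilon\}$ is the \emph{symbol} of the letter, $i\in\{0,1\}$ is its \emph{expected bit} and $j\in\{0,1\}$ is its \emph{own bit}. The phase of the letter is $\ph(q)$. It is an error letter if $q$ is final. The \emph{left} letters are $\lm$ and those of even phase. The \emph{right} letters are $\rmk$ and those of odd phase.

Each rule below names two letters $x,y$ of opposite sides and a letter $z$. It stands for $(x,z,y)$ if $x$ is the left letter, and for $(y,z,x)$ otherwise. A dot denotes an arbitrary value.
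\begin{description}
\item[(R0)] $x=\lm$, $y=\rmk$ and $z=(q_0,\varepsilon,0,0)$.
\item[(R1)] For a transition $(q,!b,q')$: the letter $x$ has phase $\ph(q)-1$, $y=(q,\cdot,i,\cdot)$ and $z=(q',b,i,\cdot)$.
\item[(R2)] For a transition $(q,?a,q')$: the letter $x=(\cdot,a,\cdot,i)$ has phase $\ph(q)-1$, $y=(q,\cdot,i,\cdot)$ and $z=(q',\varepsilon,1-i,0)$.
\item[(R3)] For a transition $(q,\mathit{turn},q')$: $x\in\{\lm,\rmk\}$, $y=(q,\cdot,\cdot,\cdot)$ and $z=(q',\varepsilon,\cdot,0)$.
\end{description}

Every word derived from $\lm\rmk$ consists of left letters followed by right letters. We view it as two stacks whose tops meet. Rules (R1) and (R2) push $z$ onto the stack of $y$, and (R3) pushes $z$ onto the stack of $x$.

A \emph{stack derivation} is a derivation from $\lm\rmk$ that deletes only top letters and never deletes $\lm$ or $\rmk$. Every derivable word is a subword of a word obtained by a stack derivation. Indeed, we can ignore the deletions and, just before each insertion, pop all letters between the two letters that the rule uses. So it suffices to consider stack derivations.

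\begin{lemma}[Perfect runs]\label{lem:perfect}
If the sweeping machine can reach a final state, then the insertion system is not safe.
\end{lemma}

\begin{proof}
The first step of the machine is a turn, which we simulate by (R0) and (R3). From then on we represent a configuration $(q,u,w)$ as follows. One stack has phase $\ph(q)$, its top letter has state $q$, and its symbols spell $w$. The other stack has phase $\ph(q)-1$ and its symbols spell $u$. In each stack, the letter next to the end marker has symbol $\varepsilon$, and the own bits alternate among the letters with a symbol in $\Gamma$. Finally, if $u\neq\varepsilon$, the top letter of the target expects the own bit of the letter that carries the first symbol of $u$.

For $!b$, apply (R1), choosing the own bit so as to keep the alternation. For $?a$, pop the source down to the letter carrying its first symbol, apply (R2), and pop that letter. For a turn, pop the source down to its end marker and apply (R3) with the appropriate expected bit. Each of these preserves the representation. So an error letter is eventually inserted.
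\end{proof}

\begin{lemma}[Lossy runs]\label{lem:lossy}
If the insertion system is not safe, then the sweeping machine can reach a final state.
\end{lemma}

\begin{proof}
Consider an occurrence of a letter $y=(q,\cdot,i,\cdot)$ in a word. Let $w(y)$ be the word of symbols in its stack, from $y$ downwards. In the opposite stack, take the topmost letter with phase $\ph(q)-1$ and own bit $i$, and let $u(y)$ be the word of symbols from that letter downwards. If there is no such letter, let $u(y)=\varepsilon$. We show that stack derivations preserve the following invariant, which implies the lemma.
\begin{quote}
Within each stack, all letters other than the end marker have the same phase. For every occurrence $y$ of a letter with state $q$, the configuration $(q,u(y),w(y))$ is reachable.
\end{quote}

The statement about phases is clear from the rules. A pop leaves each remaining $w(y)$ unchanged and replaces each $u(y)$ by a suffix. Rule (R0) applies only to the word $\lm\rmk$ and yields the initial configuration.

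Now consider (R1)--(R3), and let $t=\ph(q)$. The configurations of the old letters do not change. This is clear for the letters below $z$. For the letters opposite $z$, note that $t-1\ne t+1$ in $\Z_4$. In (R1) and (R2) these letters have phase $t-1$, so they ignore $z$, which has phase $t$. In (R3) they have phase $t$, so they ignore $z$, which has phase $t+1$. It remains to check the configuration of $z$.
\begin{itemize}
\item In (R1) we have $u(z)=u(y)$ and $w(z)=b\,w(y)$.
\item In (R2) we have $w(z)=w(y)$ and $u(y)=au'$, where $u'$ is the word of symbols strictly below $x$. The letter $z$ expects $1-i$, whereas the own bit of $x$ is $i$. So $u(z)$ is a suffix of $u'$.
\item In (R3) we have $w(z)=\varepsilon$, and $u(z)$ is a suffix of $w(y)$.
\end{itemize}
In each case $(q',u(z),w(z))$ is reachable from $(q,u(y),w(y))$.
\end{proof}

Lemmas~\ref{lem:perfect} and~\ref{lem:lossy} prove Theorem~\ref{thm:insertion}.

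\subsection{Encoding Insertions by Shortcuts}\label{sub:formula}

Fix $m\ge2$, $d\ge1$ and an insertion system. Example~\ref{ex:basic} suggests translating a rule $(a,c,b)$ into $a\to\Box^{m-1}(\Diamond b\to c)$. This has two defects. The new $c$-point is so close to its neighbours that the axiom need not produce another shortcut next to it. Moreover, the formula constrains all walks of length $m$ from an $a$-point to a $b$-point, including those that arise by accident.

To repair the first defect, we represent a letter by a long block of points, which is grown one point at a time. For this purpose, let $\Delta'$ consist of the rules $(a,c,b)\in\Delta$ with $c\ne a$, together with all triples $(a,c,c)$ with $c\ne a$. Every $(a,c,b)\in\Delta'$ satisfies $a\ne b$ and $a\ne c$.

To repair the second defect, we add colours, using a standard Sidon-type construction. Let $\Delta'=\{\rho_1,\dots,\rho_r\}$. The \emph{weights} are the numbers $(m+1)^j$ for $0\le j\le2r$. To the rule $\rho=\rho_i$ we assign the weights $e_\rho=(m+1)^{2i-1}$ and $g_\rho=(m+1)^{2i}$. Let $H$ be the least prime larger than both $d$ and $(m+1)^{2r+1}$. The \emph{colours} are the elements of $\Z_H$.

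\begin{lemma}\label{lem:weights}
If two multisets, each of at most $m$ weights, have the same sum modulo $H$, then they are equal.
\end{lemma}

\begin{proof}
Both sums are smaller than $H$, so they are equal as integers. The multiplicities are the digits of this integer in base $m+1$.
\end{proof}

We use a variable $p_{a,v}$ for each letter $a$ and colour $v$. Let $\Theta$ be the conjunction of the following clauses, for all colours $v$, all $\rho=(a,c,b)\in\Delta'$ and all $f\in\Err$:
\begin{align}
&(p_{\lm,v}\to\Diamond p_{\lm,v+1}\wedge\Diamond p_{\rmk,v+1})\ \wedge\ (p_{\rmk,v}\to\Diamond p_{\rmk,v+1}),\label{eq:init}\\
&p_{a,v}\to\Box^{<m}\neg p_{b,\,v+e_\rho+g_\rho},\label{eq:far}\\
&p_{a,v}\to\Box^{m-1}\bigl(\Diamond p_{b,\,v+e_\rho+g_\rho}\to p_{c,\,v+e_\rho}\bigr),\label{eq:insert}\\
&\neg p_{f,v}.\label{eq:error}
\end{align}
We put $\Phi=p_{\lm,0}\wedge\Box^{<m+d}\Theta$. This formula can be computed in exponential time.

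\subsection{Unsafe Systems Have No Model}\label{sub:unsafe}

We prove the first part of Theorem~\ref{thm:formula}. Suppose that $\Phi$ holds at a point, called the root, of a model over an $(m,d)$-frame. Every walk of length $m+d$ can be shortened, so $\Theta$ holds at all points reachable from the root.

An \emph{$a$-block} of length $N$ in a walk consists of $N$ consecutive positions $x_1,\dots,x_N$ such that, for some colours $v$ and $g\ne0$, each $x_j$ satisfies $p_{a,v+jg}$. A word $a_1\cdots a_l$ is \emph{thick} if, for every $N$, some walk from the root contains disjoint blocks of length $N$ for $a_1,\dots,a_l$, in this order.

\begin{lemma}\label{lem:move}
Let $\rho=(a,c,b)\in\Delta'$. Suppose a walk from the root contains an $a$-block of length at least $m+Hd$, and after it a position $y$ satisfying $p_{b,t}$. Then one of the last $m+Hd$ positions of the block is joined to $y$ by a walk of length $m$ whose penultimate point satisfies $p_{c,t-g_\rho}$.
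\end{lemma}

\begin{proof}
Consider the $Hd$ positions of the block just before its last $m$ positions. We look for one among them that has colour $t-e_\rho-g_\rho$ and whose distance to $y$ along the walk is congruent to $m$ modulo $d$. As $H$ is prime, the first condition prescribes the position modulo $H$. The second prescribes it modulo $d$. Since $H$ and $d$ are coprime, there is such a position $x$.

The distance from $x$ to $y$ along the walk is $m+jd$ for some $j\ge0$. Hence there is a walk of length at most $m$ from $x$ to $y$. By~\eqref{eq:far} its length is exactly $m$, and by~\eqref{eq:insert} its penultimate point satisfies $p_{c,t-g_\rho}$.
\end{proof}

\begin{lemma}
Every word derivable from $\lm\rmk$ is thick.
\end{lemma}

\begin{proof}
The word $\lm\rmk$ is thick by~\eqref{eq:init}. Deleting a letter preserves thickness. So does a rule $(a,a,b)$, since a block can be split in two.

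Now suppose a rule $\rho=(a,c,b)$ with $c\ne a$ is applied to a factor $ab$ of a thick word. Given $N$, take a walk with blocks of length $N(m+Hd+1)$. Apply Lemma~\ref{lem:move} to $\rho$ and the first position of the $b$-block, and splice the resulting shortcut into the walk. This places a $c$-point immediately before the $b$-block.

Next, apply the lemma $N-1$ more times, each time to the rule $\rho'=(a,c,c)$ and the latest $c$-point. Each application places a new $c$-point immediately before the previous one, with its colour smaller by $g_{\rho'}$. We obtain a $c$-block of length $N$. Each application removes fewer than $m+Hd$ positions from the end of the $a$-block and leaves the other original blocks intact. So the $a$-block is long enough for every application, and it keeps at least $N$ positions.
\end{proof}

By~\eqref{eq:error}, a thick word contains no error letter. Hence the system is safe, as required.

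\subsection{Safe Systems Have a Model}\label{sub:safe}

We prove the second part of Theorem~\ref{thm:formula}. Suppose the system is safe. We build a frame by freely adding shortcuts. To each point we attach a safe word, which certifies that no error letter is ever needed.

For nonempty words $u,w$, write $u\sqsubseteq w$ if $u=w$ or $u\Rightarrow aw$, where $a$ is the first letter of $u$.

\begin{lemma}\label{lem:words}
The relation $\sqsubseteq$ is a preorder. If $u$ is safe and $u\sqsubseteq w$, then $w$ is safe. If $u\sqsubseteq w$, the words $u$ and $w$ begin with $a$ and $b$, and $(a,c,b)\in\Delta'$, then $u\sqsubseteq z\sqsubseteq w$ for some word $z$ beginning with $c$.
\end{lemma}

\begin{proof}
A derivation remains valid when a letter is put in front of all its words. This gives the claim about safety. It also gives transitivity: $u\Rightarrow aw$ and $w\Rightarrow bz$ imply $u\Rightarrow abz\Rightarrow az$.

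For the last claim, take $z=w$ if $c=b$. Otherwise the rule belongs to $\Delta$. We have $u\ne w$ because $a\ne b$. So $u\Rightarrow aw\Rightarrow acw$, and we take $z=cw$.
\end{proof}

\paragraph{The construction.}
Each point will carry at most one \emph{label} $(a,v)$, fixed when the point is created. The variable $p_{a,v}$ holds exactly at the points with that label. Each point $x$ will also have a safe word $\pi(x)$. We maintain two conditions: $xRy$ implies $\pi(x)\sqsubseteq\pi(y)$, and if $x$ has label $(a,v)$ then $\pi(x)$ begins with $a$.

We start with the points $(\lm,v)$ and $(\rmk,v)$ for $v\in\Z_H$, each labelled by itself. The \emph{initial edges} lead from $(\lm,v)$ to $(\lm,v+1)$ and $(\rmk,v+1)$, and from $(\rmk,v)$ to $(\rmk,v+1)$. We put $\pi(\lm,v)=\lm\rmk$ and $\pi(\rmk,v)=\rmk$.

A pair of points $(x,y)$ \emph{matches} $\rho=(a,c,b)\in\Delta'$ if their labels are $(a,v)$ and $(b,v+e_\rho+g_\rho)$ for some $v$. By Lemma~\ref{lem:weights}, a pair matches at most one rule. A step of the construction takes a pair $(x,y)\in R^{m+1}$ and adds a \emph{bridge}
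\[
x\,R\,z_1\,R\cdots R\,z_{m-1}\,R\,y
\]
with new points $z_1,\dots,z_{m-1}$. Note that $\pi(x)\sqsubseteq\pi(y)$. There are two cases.
\begin{itemize}
\item If $(x,y)$ matches $\rho$ as above, we label $z_{m-1}$ by $(c,v+e_\rho)$ and leave the other new points unlabelled. All the $z_j$ receive the word $z$ that Lemma~\ref{lem:words} provides for $\pi(x)$ and $\pi(y)$.
\item Otherwise, we label none of the $z_j$ and give all of them the word $\pi(x)$. We call such a bridge \emph{blank}.
\end{itemize}
Both conditions are preserved. We add bridges one at a time, in such an order that every pair that ever belongs to $R^{m+1}$ is eventually treated. The resulting countable frame satisfies $R^{m+1}\subseteq R^m$.

\paragraph{Short walks.}
We define \emph{arcs} and their weights. An initial edge is an arc of weight 1. A bridge added for a rule $\rho$ consists of two arcs: the walk from $x$ to $z_{m-1}$, of weight $e_\rho$, and the edge from $z_{m-1}$ to $y$, of weight $g_\rho$. Both ends of an arc are labelled, and the colour increases along the arc by its weight.

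\begin{lemma}\label{lem:segments}
Suppose a walk of length between 1 and $m$ has labelled ends and no labelled inner point. Then it is an arc or a blank bridge.
\end{lemma}

\begin{proof}
If the walk uses only initial edges, it is a single edge, because all initial points are labelled. Otherwise, among the bridges of which it uses an edge, consider the one that was added last. The walk already exists just after this bridge is added. At that moment, each new point of the bridge has exactly one incoming and one outgoing edge.

The walk cannot begin or end at an unlabelled point. So it follows the bridge in both directions until it meets a labelled point or an end of the bridge. If the bridge is blank, the walk contains all its $m$ edges and hence equals it. If not, the walk contains one of the two arcs of the bridge. The ends of this arc are labelled, so the walk equals the arc.
\end{proof}

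We now check that $\Theta$ holds everywhere. Clause~\eqref{eq:error} holds because all the words $\pi(x)$ are safe.

For clauses~\eqref{eq:far} and~\eqref{eq:insert}, let $(x,y)$ match $\rho=(a,c,b)$, where $x$ has colour $v$. Take any walk of length at most $m$ from $x$ to $y$, and cut it at its labelled points. No piece is a blank bridge, since such a piece would be the whole walk, and the ends of a blank bridge match no rule. So by Lemma~\ref{lem:segments} the walk consists of at most $m$ arcs. Their weights sum to $e_\rho+g_\rho$ modulo $H$. By Lemma~\ref{lem:weights}, there are exactly two arcs, with weights $e_\rho$ and $g_\rho$. An arc of weight $g_\rho$ starts at a point with letter $c\ne a$, so the arc of weight $e_\rho$ comes first. Hence the walk has length $m$, and its penultimate point has label $(c,v+e_\rho)$. This proves both clauses.

Clause~\eqref{eq:init} holds at the initial points. A bridge may also create a point with letter $\lm$ or $\rmk$, and such a point needs successors too. We therefore add one instruction to the construction. Just after a point is created with label $(\lm,v)$ or $(\rmk,v)$, we give it edges to the same points as the initial edges that leave the initial point with that label.

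These extra edges count as initial edges, that is, as arcs of weight 1. They join labelled points, so a walk as in Lemma~\ref{lem:segments} that uses one consists of that edge alone. Thus the lemma and the argument above are unaffected. To keep the condition on $\pi$ along the extra edges, we use the following normal form.

\paragraph{A normal form for the end markers.}
We may assume that no rule of $\Delta$ inserts $\lm$ or $\rmk$. To achieve this, add two new letters, use them as the distinguished letters, and add rules $(\lm',\lm,\rmk')$ and $(\lm,\rmk,\rmk')$ if necessary. The systems of Subsection~\ref{sub:channel} already have this form, and they are the only ones we need. For them, $\Delta'$ need not contain the triples $(a,c,c)$ with $c\in\{\lm,\rmk\}$, because Subsection~\ref{sub:unsafe} uses $(a,c,c)$ only when $c$ is inserted by a rule of $\Delta$. We therefore adopt the following convention throughout this section.
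\begin{quote}
\emph{No rule of $\Delta$ inserts an end marker, and the triples $(a,c,c)$ with $c\in\{\lm,\rmk\}$ are omitted from $\Delta'$.}
\end{quote}
Theorems~\ref{thm:insertion} and~\ref{thm:formula} are to be read for such systems. Under this convention, no bridge creates a point with letter $\lm$ or $\rmk$. So no extra edges are ever added, and clause~\eqref{eq:init} holds everywhere.

Hence $\Phi$ holds at $(\lm,0)$. This completes the proof of Theorem~\ref{thm:formula} and of the lower bound.

\section{Upper Bound for Satisfiability}\label{sec:upper}

Fix $2\le m<n$ and let $d=n-m$. We show that a satisfiable formula has a model whose size is elementary in the length of a controlled bad sequence of trees, and we then bound that length. The finite model property itself, and its derivation from a well-quasi-order on trees, are due to~\cite{Jiewertz,ProofSearch}. What we add is the bound.

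All trees and forests are finite, rooted, unordered and labelled. We write $a(F)$ for the tree with root label $a$ and forest of children $F$, and $|F|$ for the number of nodes. We write $F\le G$ if there is a label-preserving map from $F$ to $G$ that sends proper descendants to proper descendants. The map need not be injective.

A sequence of trees $t_0,t_1,\dots$ is \emph{bad} if $t_i\not\le t_j$ whenever $i<j$. Let $L(k,c)$ be the supremum of the lengths of bad sequences over $k$ labels with $|t_i|\le c^{i+1}$ for all $i$. We shall prove the following two theorems.

\begin{theorem}\label{thm:small}
Let $\psi$ be satisfiable in $\K_{m,n}$, and put $k=d\cdot2^{|\psi|}$ and $c=k^{m-1}+m+1$. Then $\psi$ has a model with $R^n\subseteq R^m$ whose size is bounded by a fixed elementary function of $|\psi|+L(k,c)$.
\end{theorem}

\begin{theorem}\label{thm:length}
If $c\ge2$ and $x\ge2c+2$, then $L(k,c)\le F_{\varphi_{k+2}(0)}(x)$.
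\end{theorem}

We also need the following standard estimate (compare~\cite{BCW}). It is proved in Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:norm}
If $\beta<\alpha<\Lambda$, $\|\beta\|\le x$ and $x\geq 1$, then $F_\beta(F_\beta(x))\le F_\alpha(x)$. In particular, $F_3(x)\le F_\alpha(x)$ if $\omega\le\alpha<\Lambda$ and $x\ge3$.
\end{lemma}

These statements give the upper bound of Theorem~\ref{thm:main}. The algorithm computes $L(k,c)$ by trying the lengths $1,2,\dots$ until there is no bad sequence of that length within the size bounds. It then tries all models up to the size given by Theorem~\ref{thm:small}. Its running time is elementary in $|\psi|+L(k,c)$. Put $\theta=\varphi_{k+2}(0)$ and $x=2c+k+|\psi|+C$, where $C\ge3$ is a constant. By Lemma~\ref{lem:norm},
\[
F_\Lambda(x)=F_{\varphi_x(0)}(x)\ \ge\ F_\theta(F_\theta(x))\ \ge\ F_3(F_\theta(x)).
\]
Since $F_\theta(x)\ge\max(x,L(k,c))$, this exceeds the running time if $C$ is large enough. As $x$ is elementary in $|\psi|$, the problem belongs to $\FF_\Lambda$.

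\subsection{Models as Transitive Structures}\label{sub:quasi}

This subsection only needs $1\le m<n$. Take a model of $\psi$ with $R^n\subseteq R^m$. Replace its set of points $W$ by $W\times\Z_d$, with an edge from $(x,r)$ to $(y,r+1)$ whenever $xRy$. This preserves the truth of formulas. It also preserves the frame condition, because $n\equiv m\pmod d$. Call the resulting model $\M$.

The \emph{type} of a point of $\M$ consists of the set of subformulas of $\psi$ true there and its \emph{residue} in $\Z_d$. There are at most $d\cdot2^{|\psi|}$ types. A pair of types $(a,b)$ is \emph{compatible} if the residue of $b$ is that of $a$ plus one, and $\chi\in b$ implies $\Diamond\chi\in a$ for every subformula $\Diamond\chi$ of $\psi$.

\begin{definition}[Quasimodels]
A \emph{quasimodel} is a set with a transitive relation $T$ and a labelling by types that occur in $\M$, such that the following hold.
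\begin{description}
\item[(Q1)] If the type of $x$ contains $\Diamond\chi$, then $xTy$ for some $y$ whose type contains $\chi$ and such that the types of $x$ and $y$ are compatible.
\item[(Q2)] If $x_0Tx_1\cdots Tx_m$ and the residue of $x_m$ is that of $x_0$ plus $m$, then there is a chain $x_0Ty_1\cdots Ty_{m-1}Tx_m$ in which consecutive types are compatible.
\end{description}
\end{definition}

\begin{lemma}\label{lem:quasi}
The model $\M$ with the transitive closure of $R$ is a quasimodel. Conversely, a quasimodel in which some type contains $\psi$ yields a model of $\psi$ with $R^n\subseteq R^m$ on the same set of points.
\end{lemma}

\begin{proof}
In $\M$, condition (Q1) is clear. The hypothesis of (Q2) gives a walk whose length is at least $m$ and congruent to $m$ modulo $d$. Such a walk can be shortened to length $m$.

For the converse, let $xRy$ hold if $xTy$ and the types of $x$ and $y$ are compatible. Read the valuation off the types. By induction on subformulas, using (Q1) and compatibility, each point satisfies exactly the subformulas in its type. By transitivity, the ends of a walk of length $n$ satisfy the hypothesis of (Q2). So $R^n\subseteq R^m$.
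\end{proof}

\subsection{Constructing Finite Models}

We now prove Theorem~\ref{thm:small}. A forest labelled by types is \emph{realized} if it has a type-preserving map into $\M$ that sends the proper descendant relation into the transitive closure of $R$. A number $s\ge1$ is a \emph{gap} if, for every unrealized tree $t$ with $|t|\le cs$, there is an unrealized tree $t'\le t$ with $|t'|\le s$.

If $c^i$ is not a gap, choose a tree $t_i$ that witnesses this. Then $|t_i|\le c^{i+1}$. For $i<j$ we have $t_i\not\le t_j$, since $t_i$ is unrealized and $|t_i|\le c^j$. Hence there is a gap $s\le c^{L(k,c)}$, which we fix.

The \emph{profile} $P(F)$ of a forest is the set of all trees $t\le F$ with $|t|\le s$. A forest is \emph{admissible} if all trees in its profile are realized. If $F\le G$ and $G$ is admissible, then so is $F$. Since $s$ is a gap, every admissible forest with at most $cs$ nodes is realized.

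We first show that the requirements of a quasimodel can be met within admissible forests. A \emph{demand} in a forest $F$ is one of the following. Each demand has a set of \emph{answers} $v$, and each answer gives a larger forest $F^v$.
\begin{itemize}
\item A node $x_0$ together with a formula $\Diamond\chi$ in its type. An answer is a type as required in (Q1). The forest $F^v$ has a new leaf of that type below $x_0$.
\item Nodes $x_0,\dots,x_m$, each a proper descendant of the previous one, with residues as in (Q2). An answer is a sequence of types $b_1,\dots,b_{m-1}$ as required in (Q2). The forest $F^v$ has a new subtree $b_1(\cdots b_{m-1}(t)\cdots)$ below $x_0$, where $t$ is a copy of the subtree rooted at $x_m$.
\end{itemize}

\begin{lemma}\label{lem:answer}
Every demand in an admissible forest $F$ has an answer $v$ such that $F^v$ is admissible.
\end{lemma}

\begin{proof}
Suppose not. For each of the at most $k^{m-1}$ answers $v$, fix an unrealized tree with at most $s$ nodes and a map from it into $F^v$. Mark every node of $F$ that lies in the image of one of these maps, or whose copy does. Also mark the nodes of the demand. Let $G$ be the forest induced on the marked nodes by the descendant relation. Then no $G^v$ is realized, because the fixed tree for $v$ still maps into it.

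On the other hand, $G$ is admissible and $|G|\le k^{m-1}s+m+1\le cs$, so $G$ is realized. Applying (Q1) or (Q2) in $\M$ to the image of the demand shows that some $G^v$ is realized. This is a contradiction.
\end{proof}

Profiles are compositional. We have $P(F\cup G)=P(F)\cup P(G)$, and $P(a(F))$ depends only on $a$ and $P(F)$, monotonically in the latter. Write $F_x$ for the forest strictly below a node $x$. It follows that attaching a forest $G$ with $P(G)\subseteq P(F_x)$ below $x$ preserves admissibility.

Call a node $x$ of an admissible forest $F$ \emph{full} if the converse holds: every $G$ that can be attached below $x$ without losing admissibility satisfies $P(G)\subseteq P(F_x)$. There are finitely many profiles, so any node can be made full by attaching forests below it.

A full node $x$ stays full, with the same profile below it, when $F$ is enlarged by attachments to an admissible forest $F'$. Indeed, attaching $F'_x$ below $x$ in $F$ gives a forest that is $\le F'$, so $P(F'_x)=P(F_x)$. Moreover, whatever can be attached below $x$ in $F'$ can also be attached there in $F$.

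We now define a finite quasimodel. Its points are the pairs $(a,P(F_x))$, where $x$ is a full node of type $a$ in some admissible forest $F$. We regard a profile $Q$ as a forest, so that $P(Q)=Q$, and put
\[
(a,Q)\mathrel T(a',Q')\quad\text{if}\quad P(a'(Q'))\subseteq Q.
\]
This relation is transitive, because $Q'\subseteq P(a'(Q'))$. If $y$ is a proper descendant of $x$ and both are full, then the point of $x$ is related to the point of $y$.

For (Q1), apply Lemma~\ref{lem:answer} at a full node and make the new leaf full.

For (Q2), let $(a_0,Q_0)T\cdots T(a_m,Q_m)$ be a chain with the required residues. Let $x$ be a full node that gives $(a_0,Q_0)$. Put $t_m=a_m(Q_m)$ and $t_j=a_j(t_{j+1})$ for $1\le j<m$. By downward induction, $P(t_j)\subseteq Q_{j-1}$. So we can attach $t_1$ below $x$. The node $x$ and the roots of $t_1,\dots,t_m$ then form a demand. By Lemma~\ref{lem:answer}, we can further attach a tree $b_1(\cdots b_{m-1}(t_m)\cdots)$ that answers it. Make the $m-1$ top nodes of this tree full. The last of them has $t_m$ below it, so its point is related to $(a_m,Q_m)$. The points of these nodes therefore form the chain required by (Q2).

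Finally, a single node whose type contains $\psi$ is admissible and can be made full. The number of points is at most doubly exponential in $s+k$. Together with Lemma~\ref{lem:quasi}, this proves Theorem~\ref{thm:small}.

\subsection{Upper Bounds for Bad Sequences of Trees}

It remains to prove Theorem~\ref{thm:length}. We represent the residuals of a bad sequence by forests whose labels are sets, and then assign ordinals to these forests.

Consider finite posets labelled by subsets of an alphabet $A$. A forest is such a poset, with ancestors smaller than descendants, and we identify letters with singletons. Write $D\preceq D'$ if there is a weakly monotone map $h$ from $D$ to $D'$ such that the label of each $v$ is contained in the label of $h(v)$.

For a tree $t$ labelled by letters, let $\bar t$ be the same tree with each label $a$ replaced by $A\setminus\{a\}$. The next lemma is a homomorphism duality in the sense of~\cite{NT}.

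\begin{lemma}\label{lem:dual}
For trees $t,t'$ labelled by letters, $t\not\preceq t'$ if and only if $t'\preceq\bar t$.
\end{lemma}

\begin{proof}
A monotone map from a finite tree to itself has a fixed point, which is found by iterating from the root. So $t\not\preceq\bar t$, and this gives the direction from right to left.

For the other direction, use induction on $t=a(t_1,\dots,t_r)$. Let $u$ be a subtree of $t'$ rooted at a topmost node with label $a$. Since $t\not\preceq u$, there is a $j$ with $t_j\not\preceq u$. Map $u$ into $\bar t_j$. Map all nodes outside these subtrees to the root of $\bar t$.
\end{proof}

For forests labelled by sets, define an ordinal by
\[
o(t_1\cup\dots\cup t_r)=o(t_1)\oplus\dots\oplus o(t_r),\qquad o(B(E))=\varphi_{|B|}(o(E)+1).
\]
Then $o(D)<\varphi_{|A|+1}(0)$ and $\|o(D)\|=2|D|$.

A forest $D$ is \emph{reduced} if no forest $D'$ with $D\preceq D'\preceq D$ has fewer nodes. The trees of a reduced forest are reduced and pairwise incomparable. If $B(E)$ is reduced, then so is $E$. Also, no root of $E$ has a label contained in $B$, since that node could otherwise be merged into its parent.

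\begin{lemma}\label{lem:rank}
If $D\preceq D'$ and both forests are reduced, then they are isomorphic or $o(D)<o(D')$.
\end{lemma}

\begin{proof}
We use induction on $|D|+|D'|$. First let $D=B(E)$ and $D'=B'(E')$ be trees. If the root of $D$ is not mapped to the root of $D'$, then $D\preceq E'$, so $o(D)\le o(E')<o(D')$. Otherwise $B\subseteq B'$, and there are two cases.
\begin{itemize}
\item If $B=B'$, no root of $E$ can be mapped to the root of $D'$. So $E\preceq E'$, and the induction hypothesis gives the claim.
\item If $B\subsetneq B'$, let $t$ be a tree of $E$. Then $t\preceq D'$. The tree $t$ is not isomorphic to $D'$, since otherwise $D\preceq t\preceq D$. So $o(t)<o(D')$. The ordinals below $o(D')$ are closed under $\oplus$, successor and $\varphi_{|B|}$. Hence $o(D)<o(D')$.
\end{itemize}

Now suppose that $D$ and $D'$ are not both trees. Cancel the trees that they have in common up to isomorphism. Each remaining tree $t$ of $D$ satisfies $t\preceq t'$ for some tree $t'$ of $D'$. This $t'$ was not cancelled, because the trees of $D$ are incomparable. By induction, $o(t)<o(t')$. If no tree of $D'$ remains, then none of $D$ does, and the forests are isomorphic. Otherwise, the largest remaining $o(t')$ is a power of $\omega$, so it exceeds the natural sum of all remaining $o(t)$.
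\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Take a bad sequence of finite length $L$ over $k$ labels that satisfies the size bounds. Subdivide every edge by a node with one new label. We get trees $t_0,\dots,t_{L-1}$ over an alphabet $A$ of $k+1$ letters, with $|t_i|\le2c^{i+1}$. A map witnessing $t_i\preceq t_j$ would restrict to a map witnessing $\le$ between the original trees. So $t_i\not\preceq t_j$ for $i<j$.

For $0\le i\le L$, let $Y_i$ be the product poset $\bar t_0\times\dots\times\bar t_{i-1}$, where a tuple is labelled by the intersection of the labels of its entries. In particular, $Y_0$ is a single point with label $A$. Let $U_i$ be the forest of nonempty chains of $Y_i$, ordered as initial segments and labelled like their largest elements. Then $U_i\preceq Y_i$. Moreover, every forest $E\preceq Y_i$ satisfies $E\preceq U_i$: send a node to the image of the path from the root to that node. Let $D_i$ be a reduced forest equivalent to $U_i$.

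Since $D_{i+1}\preceq Y_{i+1}\preceq Y_i$, we have $D_{i+1}\preceq D_i$. By Lemma~\ref{lem:dual}, $t_i\preceq Y_i$ and hence $t_i\preceq D_i$. But $t_i\not\preceq D_{i+1}$, because $D_{i+1}\preceq\bar t_i$. By Lemma~\ref{lem:rank}, the ordinals $\alpha_i=\omega+o(D_i)$ therefore satisfy
\[
\varphi_{k+2}(0)>\alpha_0>\alpha_1>\dots>\alpha_L\ge\omega.
\]

We have $|Y_i|\le(2c)^{i^2}$, so $\|\alpha_i\|\le2+2\cdot2^{(2c)^{i^2}}$. Put $x_0=x$ and $x_{i+1}=F_{\alpha_i}(x_i)$. We claim that $\|\alpha_i\|\le x_i$. For $i=0$ this holds because $x\ge6$. For $i\ge1$, the number $y=x_{i-1}$ is at least $\max(6,2c,i)$, and so $x_i\ge F_3(y)\ge2+2\cdot2^{y^{y^2}}$. Repeated use of Lemma~\ref{lem:norm} now gives
\[
F_{\varphi_{k+2}(0)}(x_0)\ \ge\ F_{\alpha_0}(x_1)\ \ge\ F_{\alpha_1}(x_2)\ \ge\ \dots\ \ge\ F_{\alpha_L}(x_{L+1})\ >\ L.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}\label{sec:apps}

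The two parts of Theorem~\ref{thm:formula} refer to different classes of frames, and the clauses of $\Phi$ are of a very simple kind. We now use both facts.

\subsection{Logics of $m$-Transitive Frames}

Let $\mathcal L$ be a set of formulas that contains all formulas valid on $(m,d)$-frames and is contained in $\K_{m,m+1}$. By Theorem~\ref{thm:formula}, $\neg\Phi\in\mathcal L$ if and only if the insertion system is not safe. So $\mathcal L$ is $\FF_{\omega^\omega}$-hard.

A frame is \emph{$m$-transitive} if $R^{m+1}\subseteq R^0\cup\dots\cup R^m$. Some authors omit $R^0$ here, and the following holds under either definition.

\begin{theorem}
The following logics are $\FF_{\omega^\omega}$-hard:
\begin{enumerate}
\item the logic of $m$-transitive frames, for every $m\ge2$;
\item the extension of $\K$ by any nonempty set of axioms $\Box^{m_i}p\to\Box^{n_i}p$ with $2\le m_i<n_i$.
\end{enumerate}
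\end{theorem}

\begin{proof}
Every $m$-transitive frame is an $(m,1)$-frame, and every frame with $R^{m+1}\subseteq R^m$ is $m$-transitive. This proves the first part. For the second, choose an axiom with the least $m_i$. The logic then lies between $\K_{m_i,n_i}$ and $\K_{m_i,m_i+1}$.
\end{proof}

\subsection{The Size of Smallest Models}

Let $\mu_{m,n}(\ell)$ be the least number such that every formula of length at most $\ell$ that is satisfiable in $\K_{m,n}$ has a model with $R^n\subseteq R^m$ and at most that many points.

\begin{theorem}
For $2\le m<n$, the function $\mu_{m,n}$ is not bounded by any multiply recursive function.
\end{theorem}

\begin{proof}
Otherwise, trying all models up to the bound would be a multiply recursive decision procedure. This contradicts Theorem~\ref{thm:main}.
\end{proof}

Hence no filtration or selection argument with a primitive recursive size bound can prove the finite model property of these logics.

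\subsection{Monadic Datalog under a Fixed Dependency}

Consider the tuple-generating dependency
\[
\tau:\qquad R(x,y)\wedge R(y,z)\wedge R(z,w)\ \to\ \exists u\,\bigl(R(x,u)\wedge R(u,w)\bigr).
\]
In the \emph{entailment problem under $\tau$}, we are given a finite database and a Datalog program whose rule heads are unary atoms or a nullary atom $\mathit{goal}$. We ask whether $\mathit{goal}$ holds in every structure, finite or infinite, that contains the database and satisfies both the program and $\tau$.

\begin{theorem}
The entailment problem under $\tau$ is $\FF_{\omega^\omega}$-hard.
\end{theorem}

\begin{proof}
Take $m=2$ and $d=1$. The database consists of the initial points of Subsection~\ref{sub:safe}, with their edges and labels. Clause~\eqref{eq:insert} is a Datalog rule with a unary head. Clauses~\eqref{eq:far} and~\eqref{eq:error} become rules that derive $\mathit{goal}$ from a violation.

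If the insertion system is safe, the model of Subsection~\ref{sub:safe} shows that $\mathit{goal}$ is not entailed. Conversely, take a structure that witnesses non-entailment. It satisfies \eqref{eq:far}--\eqref{eq:error} everywhere. Subsection~\ref{sub:unsafe} uses~\eqref{eq:init} only to show that $\lm\rmk$ is thick, and the database now guarantees this. So the system is safe.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $\K+(\Box^mp\to\Box^np)$ is Hyper-Ackermann-hard when $2\le m<n$ and primitive recursive otherwise. The hardness comes from the fact that shortcuts can copy a word and discard the original. The same argument applies to $m$-transitive logics and to monadic Datalog under one dependency.

The exact complexity remains open between $\FF_{\omega^\omega}$ and $\FF_{\varphi_\omega(0)}$. Our lower bound stores information only along walks, whereas the upper bound has to account for trees. To close the gap, one has to find out whether disjunction lets a formula make use of this branching.

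\appendix

\section{Proof of Theorem~\ref{thm:main}: The Primitive Recursive Cases}\label{app:easy}

Let $\psi$ hold at a point $x_0$ of a model with $R^n\subseteq R^m$. In each case below, we construct such a model of primitive recursive size. Exhaustive search then decides satisfiability.

\paragraph{Case 1: $m=0<n$.}
Suppose no walk of length $n$ starts at $x_0$. Unravel the model from $x_0$, and keep at each node one successor for each true subformula $\Diamond\chi$. The result is a tree of height less than $n$ and degree at most $|\psi|$, in which $R^n$ is empty.

Otherwise, there is a closed walk $x_0R\cdots Rx_n=x_0$. If $x_iRy$ with $i<n$, then there is a walk of length $n$ from $x_{i+1}$ to $y$, so $y=x_{i+1}$. Hence at most $n$ points are reachable from $x_0$.

\paragraph{Case 2: $m=1<n$.}
Take $\M$ as in Subsection~\ref{sub:quasi}. To each point, associate the pair $(a,S)$ of its type and the set of types reachable from it in at least one step. On these pairs, put $(a,S)\mathrel T(b,S')$ if $S'\cup\{b\}\subseteq S$. This relation is transitive and satisfies (Q1).

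For (Q2), suppose in addition that the residue of $b$ is that of $a$ plus one. Then a point of type $a$ reaches a point of type $b$ by a walk of length $1+jd$ for some $j\ge0$, and hence by an edge. So $(a,b)$ is compatible. Lemma~\ref{lem:quasi} gives a model of doubly exponential size.

\paragraph{Case 3: $m\ge n$.}
We may assume $m\ge1$, since $\K_{0,0}=\K_{1,1}$. Let $\sim_j$ be $j$-step bisimilarity with respect to the variables of $\psi$. Its index is bounded by a tower of exponentials of height $O(j+1)$ in $|\psi|$.

The new points are the pairs $(j,[x]_{\sim_j})$, where the \emph{level} $j$ is at most the modal depth of $\psi$. Such a point has the valuation of $x$. A point of level 0 has an edge to every point. For $j\ge1$, there is an edge from $(j,[x])$ to $(j',[y])$ if $j'\ge j-1$ and $x$ has a successor $y'\sim_{j-1}y$. By induction on $i$, the points $(j,[x])$ and $x$ satisfy the same formulas of depth $i\le j$ in the variables of $\psi$. So $\psi$ is satisfied.

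To check the frame condition, take a walk $X_0,\dots,X_n$ with $X_0=(j,[z_0])$. By induction on $i\le\min(j,n)$, the point $X_i$ has level at least $j-i$, and the old model has a walk $z_0,\dots,z_i$ such that $z_i$ is $\sim_{j-i}$-equivalent to the members of the class in $X_i$. If $j\ge n$, the old model also has a walk $y_0,\dots,y_m$ from $z_0$ to $z_n$.

Suppose $j<m$. One of these two walks provides a walk of length $j$ from $z_0$. Giving its points the levels $j,j-1,\dots,0$, we reach level 0 from $X_0$ in fewer than $m$ steps. We stay there as long as needed and then move to $X_n$. Suppose instead that $j\ge m$. Then the points $(j-i,[y_i])$ for $i<m$, followed by $X_n$, form a walk of length $m$.

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

We first prove the following claim by induction on $\lambda$.
\begin{quote}
If $\lambda<\Lambda$ is a limit, $\beta<\lambda$ and $\|\beta\|\le x$, then $\beta<\lambda[x]$.
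\end{quote}

\paragraph{Case 1: $\lambda=\gamma+\sigma$ with last summand $\sigma$ and $\gamma>0$.}
If $\beta<\gamma$, there is nothing to prove. Otherwise $\beta=\gamma+\delta$ with $\delta<\sigma$ and $\|\delta\|\le x$, and the induction hypothesis applies to $\sigma$.

\paragraph{Case 2: $\lambda=\varphi_0(\alpha+1)$.}
The ordinal $\beta$ has at most $x$ summands, and each is at most $\varphi_0(\alpha)$.

\paragraph{Case 3: $\lambda=\varphi_{i+1}(0)$ or $\lambda=\varphi_{i+1}(\alpha+1)$.}
Let $\xi=0$ or $\xi=\varphi_{i+1}(\alpha)+1$, respectively. We show that $\beta<\varphi_i^{\|\beta\|+1}(\xi)$ by induction on $\|\beta\|$. The right-hand side is a power of $\omega$, so it suffices to bound each summand $\varphi_j(\delta)$ of $\beta$. If $j>i$, the summand is a value of $\varphi_{i+1}$ below $\lambda$, so it is below $\xi$. If $j\le i$, it is at most $\varphi_i(\delta)$, and
\[
\varphi_i(\delta)<\varphi_i^{\|\delta\|+2}(\xi)\le\varphi_i^{\|\beta\|+1}(\xi).
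\]

\paragraph{Case 4: $\lambda=\varphi_i(\mu)$ with $\mu<\lambda$ a limit.}
Again we use an inner induction on $\|\beta\|$ and bound each summand $\sigma=\varphi_j(\delta)$. If $j<i$, then $\delta<\lambda[x]$ by the inner induction, and $\lambda[x]$ is a fixed point of $\varphi_j$. If $j=i$, then $\delta<\mu$, so $\delta<\mu[x]$. If $j>i$, then $\sigma=\varphi_i(\sigma)$, so $\sigma<\mu$ and hence $\sigma<\mu[x]\le\lambda[x]$. This proves the claim.

\medskip
Next, we show by induction on $\alpha$ that $F_{\beta+1}(x)\le F_\alpha(x)$ whenever $\beta<\alpha<\Lambda$ and $\|\beta\|\le x$. This is trivial for $\alpha=\beta+1$. For any other successor $\alpha=\gamma+1$, use $F_\gamma(x)\le F_{\gamma+1}(x)$. For a limit $\alpha$, use the claim. Finally, $F_{\beta+1}(x)=F_\beta^{x+1}(x)\ge F_\beta(F_\beta(x))$ for $x\ge1$. The second statement of the lemma is the case $\beta=3$.

\end{document}
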